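\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\lap}{\mathcal{L}}
\newcommand{\Reff}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Randomly Tested Subgraphs and Simpler Laplacian System Solvers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Jambulapati and Sidford that Laplacian systems on $n$-vertex, $m$-edge graphs with polynomially bounded weights can be solved in $O(m(\log\log n)^{O(1)}\log(1/\epsilon))$ time. Their proof certifies a stretch bound for every edge, using vertex-disjoint paths in expanders. We show that two random constant-time tests per edge suffice in place of a certificate. The only graph decomposition then needed is clustering by random shifts. The exponent of $\log\log n$ also drops, from about $12.32$ to $10$.
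\end{abstract}

\section{Introduction}

Spielman and Teng \cite{ST04} showed that Laplacian systems can be solved in nearly linear time. Up to powers of $\log\log n$, the cost per edge was later reduced to $\log n$ \cite{KMP11} and then to $\sqrt{\log n}$ \cite{CKM14}. Jambulapati and Sidford \cite{JS21} removed the last power of $\log n$. For every $\chi>0$ their solver runs in time
\begin{equation}\label{eq:js}
O\big(m(\log\log n)^{6+2\sqrt{10}+\chi}\log(1/\epsilon)\big).
\end{equation}

Their insight is that a forest with a few extra edges can precondition better than any spanning tree. The extra edges link the trees of the forest by many short vertex-disjoint paths, which makes effective resistances small. Finding these edges, a \emph{path sparsifier}, is the longest part of their proof. It takes a decomposition into nearly regular graphs, the expander decomposition of \cite{SW19}, and a theorem on disjoint paths in expanders proved by minimum cost flow duality. The solver also relies on the inverse moment bounds of \cite{CKP14}.

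This paper proves the theorem without any of these four ingredients. We obtain many nearly disjoint paths by numbering the trees and grouping them modulo small primes. We cannot afford to count how many of these paths serve each edge, but the count is not needed. An edge that is served by a fraction $q$ of the primes has stretch at most $1/q$ times its target. Dropping it from the preconditioner inflates its share of the squared error by $O(1/q^2)$. So we test each edge on two random primes and keep it unless it passes both tests. It is then at risk with probability $q^2$, and the two factors cancel.

\paragraph{Paper Organization}
The rest of this section gives notation, results, an overview and previous work. Section~\ref{sec:subgraph} builds the preconditioning subgraph, using the path covers of Section~\ref{sec:cover}. Section~\ref{sec:solver} gives the solver. The two appendices prove the standard facts on elimination and acceleration that it uses.

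\subsection{Preliminaries}\label{sec:prelim}

\textbf{Graphs}: Graphs are undirected and may have parallel edges. An edge $e$ has weight $w_e>0$ and resistance $r_e=1/w_e$. Subgraphs inherit their weights. The \emph{diameter} of a tree in $G$ is the largest total resistance of a path in it. We take $G$ to be connected and loopless, since components can be solved separately.

\medskip\noindent
\textbf{Graph Matrices}: For $e=uv$ let $a_e=\sqrt{w_e}(\mathbf 1_u-\mathbf 1_v)$, so that the Laplacian is $\lap_G=\sum_e a_ea_e^\top$. We work in the space orthogonal to the all-ones vector, where $\lap_G$ is positive definite. We write $\norm{x}_A^2=x^\top Ax$.

\medskip\noindent
\textbf{Effective Resistances}: For a connected spanning subgraph $H$, let $\Reff_H(e)$ be the effective resistance in $H$ between the ends of $e$. The \emph{stretch} of $e$ is $w_e\Reff_H(e)=a_e^\top\lap_H^{-1}a_e$. By Thomson's principle, $\Reff_H(e)\le\sum_g r_gf_g^2$ for every unit flow $f$ in $H$ between the ends of $e$.

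\medskip\noindent
\textbf{Solvers}: We use the same error guarantee as \cite{JS21}.

\begin{definition}[Solver]
An \emph{$\epsilon$-solver} for $A$ is a randomized procedure that, given any $b$, returns $x$ with $\E\norm{x-A^{-1}b}_A^2\le\epsilon\norm{A^{-1}b}_A^2$. A solver for $G$ is a solver for $\lap_G$.
\end{definition}

If $\mathsf S$ is an $\epsilon$-solver, the step $x\gets x+\mathsf S(b-Ax)$ multiplies the expected squared error by at most $\epsilon$. So $j$ steps from $x=0$ give an $\epsilon^j$-solver. We call this \emph{refinement}.

\medskip\noindent
\textbf{Concentration}: We use two standard inequalities.
\begin{itemize}
\item \emph{Hoeffding} \cite{Hoe63}: the average of $s$ independent $\{0,1\}$ variables falls more than $\alpha$ below its mean with probability at most $\exp(-2s\alpha^2)$.
\item \emph{Matrix Chernoff} \cite[Theorem 1.1]{Tro12}: let $W$ be a sum of independent positive semidefinite matrices of dimension at most $n$, with $\E W$ positive definite. If each summand is always $\preceq\rho\,\E W$, then $W\succeq\frac12\E W$ except with probability at most $n\exp(-1/(8\rho))$.
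\end{itemize}

\noindent
\textbf{Parameters and Runtimes}: Arithmetic is exact, and arithmetic operations and random draws have unit cost. We read $\log(1/\epsilon)$ as at least $1$. We may assume that the input has $m\le n^3$, since otherwise Gaussian elimination takes $O(m)$ time. Put
\[
L=L_0+\lceil\log_2\log_2 n\rceil,\qquad \lambda=2^L=\Theta(\log n),
\]
where $L_0$ is a large absolute constant. These two values are set from the original input and stay fixed throughout the recursion, while $n$ and $m$ refer to the current graph $G$. Every such $G$ has $n,m\le 2^{\lambda/2}$. The implied constants in bounds stated in terms of $L$ and $\lambda$ do not depend on $L_0$.

\subsection{Our Results}

The main theorem implies \eqref{eq:js}, because $10<6+2\sqrt{10}$.

\begin{theorem}[Laplacian System Solver]\label{thm:main}
For every $n$-vertex, $m$-edge graph with polynomially bounded weights and every $\epsilon\in(0,1)$, the algorithm of Section~\ref{sec:solver} gives an $\epsilon$-solver with worst-case running time $O(m(\log\log n)^{10}\log(1/\epsilon))$.
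\end{theorem}

The preconditioner comes from a subgraph whose stretch bounds involve probabilities that we never compute.

\begin{definition}[Test]
A \emph{test} for an edge $e$ is a constant-time randomized procedure that passes with some probability $q_e\in\{0\}\cup[\lambda^{-3},1]$. All runs of all tests are independent.
\end{definition}

\begin{theorem}[Tested Subgraphs]\label{thm:subgraph}
Given $G$, one can compute a connected spanning subgraph $H$ with at most $n-1+m/\lambda$ edges, and for each edge $e$ of $G$ a test and a number $\tau_e\ge1$, such that always
\[
q_e\,w_e\Reff_H(e)\le\tau_e .
\]
Over the randomness of the construction,
\[
\E\sum_e\tau_e=O(mL^8)\qquad\text{and}\qquad\E\sum_e(1-q_e)=O(m/L^{11}).
\]
If $|\log w_e|=O(\lambda^2)$ for all $e$, the running time is $O(mL^5)$.
\end{theorem}

The next result takes the place of path sparsification. Its running time does not depend on the number of edges.

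\begin{theorem}[Path Covers]\label{thm:cover}
Let $T_1,\dots,T_N$ be vertex-disjoint trees in $G$ of diameter at most $\Delta$. Let $C$ be a nonempty array of edges of resistance at most $\Delta$, each joining two different trees and labelled with their indices. In $O(\lambda^{12}N)$ time one can compute a set $S\subseteq C$ of at most $\lambda^9N$ edges and tables that provide a test for every $e\in C$, such that $\E\sum_{e\in C}(1-q_e)\le15|C|/\lambda$ and always
\[
q_e\,\Reff_H(e)\le8\Delta
\]
for every $e\in C$ and every connected spanning subgraph $H$ containing $S$ and the trees.
\end{theorem}

These two theorems are tailored to the solver. We do not reprove the separate results of \cite{JS21} on ultrasparsifiers, path sparsifiers, or subgraphs with certified stretch.

\subsection{Overview of Approach}

\paragraph{Tested Subgraphs}
We grow a forest by repeated clustering and contraction, from low resistances to high ones. The cluster radius is capped at $L^5$. Few clusters reach the cap, and few edges leave the clusters that do not. What remains are the edges between capped clusters. These clusters are so rare that we can spend $\lambda^{O(1)}$ time and extra edges on each.

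\paragraph{Path Covers}
Contract and number the capped clusters. For each of $\lambda^3$ primes $p$, we try to join the ends of every edge $xy$ by a short path whose nodes are congruent to $x$ or $y$ modulo $p$. One clustering of a small edge sample does this for most edges at once. An integer has few prime factors, so any third node lies on few of the paths for $xy$.

\paragraph{Laplacian System Solvers}
We scale up $H$ by about $L^{19}$ and sample the edges of $G$. A leave-one-out argument shows that the sample is a good preconditioner in expectation. Elimination shrinks it by a factor of order $L^{11}$, while an accelerated iteration makes only about $L^{10.5}$ recursive calls. So the work decreases geometrically with the depth.

\subsection{Previous Work}

\paragraph{Laplacian System Solvers:}
The closest work is \cite{JS21}, which remains the fastest known solver (see \cite{PSZZ26}). We know of no other proof of its bound. The simple solvers of \cite{KOSZ13,KS16} are slower by powers of $\log n$. We keep the plan of \cite{JS21}: build shallow trees, link them by many paths, average flows over those paths, and recurse by scaling, sampling, elimination and acceleration. That recursion descends from \cite{ST04,KMP11,CKM14}. What is new here is the use of tests, the path cover that supports them, and the sampling lemma that tolerates them.

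\paragraph{Graph Decomposition:}
The contraction scheme is that of Alon, Karp, Peleg and West \cite{AKPW95}. Giving up on an edge after a few levels follows \cite{JS21}. Clustering by random shifts and its analysis are due to Miller, Peng and Xu \cite{MPX13}, and capped geometric shifts appear in \cite{FGV21}. Lemma~\ref{lem:cluster} uses them in place of the ball growing and retraction of \cite{JS21}.

\paragraph{Sparsifiers and Sampling:}
Resistances were bounded through short paths in many subgraphs in \cite{KP12,Kou14}. Baumann and Z\"ocklein \cite{BZ26} estimate them by counting how often an edge lies inside a random cluster, with $O(\log n)$ trials per edge and scale. Preconditioning in expectation is due to \cite{CKP14}. Our proof of a version of it uses the leave-one-out technique familiar from ridge regression, as in \cite{MR22}.

\paragraph{Fault Tolerant Spanners:}
Dinitz and Krauthgamer \cite{DK11} obtain vertex fault tolerance by taking spanners of many induced subgraphs. Bodwin, Dinitz and Robelle \cite{BDR21} define these subgraphs by pairs of hash values, and Karthik and Parter \cite{KP21} build related families from codes. We use the pair construction, with residues modulo primes as the hash values.

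\section{Tested Subgraphs}\label{sec:subgraph}

We first give the clustering routine. We then apply it level by level to prove Theorem~\ref{thm:subgraph}, assuming Theorem~\ref{thm:cover}.

\subsection{Graph Decomposition}

\begin{lemma}[Capped Clustering]\label{lem:cluster}
Let $(V,E)$ be a multigraph, not necessarily connected, with positive integer edge lengths $\ell_e$. Let $0<\beta\le1/2$ and let $R$ be a positive integer. In $O(|E|+R|V|)$ time one can compute a random forest on $V$, with some of its trees \emph{marked}, such that:
\begin{enumerate}
\item every tree has radius at most $R$ under the lengths $\ell$;
\item the expected number of marked trees is at most $\exp(-\beta R)|V|$;
\item each edge $e$, except with probability at most $12\beta\ell_e$, has both ends in one tree or both ends in marked trees.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in V$ take independent variables $X_x$ with $\Pr[X_x=j]=\beta(1-\beta)^j$ for $j\ge0$, and put $s_x=\min(X_x,R)$. Drawing $s_x$ takes at most $R$ coin flips. Join a new source to each $x$ by an edge of length $R-s_x$, compute a shortest path tree, and delete the source. Distances from the source are integers in $[0,R]$, so Dijkstra's algorithm with buckets runs in the stated time.

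Let $d$ denote distance in $(V,E)$. Each vertex $u$ lies in a tree whose root $x$ maximizes $s_x-d(x,u)$, at depth at most $R$. Mark a tree if its root has $s_x=R$. Since $\Pr[s_x=R]=(1-\beta)^R$, the first two claims hold.

Fix an edge $uv$ of length $\ell$ that is not a loop. For $x$ in its component put
\[
c_x=d(x,u)+\max_{z\ne x}\big(s_z-d(z,u)\big).
\]
This is an integer independent of $X_x$. The events $\{s_x>c_x\}$ are disjoint, since each says that $x$ is the unique maximizer for $u$. Suppose that $u$ lies in an unmarked tree with root $x$, and that $v$ has root $z\neq x$. Then $c_x\le s_x=X_x<R$, and
\[
X_x\le s_z-d(z,v)+d(x,v)\le c_x+2\ell .
\]
For integers $j\ge c$ we have $\Pr[X_x=j]\le\beta\Pr[X_x\ge c]\le2\beta\Pr[X_x>c]$. Conditioning on $c_x$, we find that the supposed event has probability at most
\[
(2\ell+1)\cdot2\beta\,\Pr[c_x<R\text{ and }X_x>c_x]\le6\beta\ell\,\Pr[s_x>c_x].
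\]
These bounds sum over $x$ to at most $6\beta\ell$. Exchanging $u$ and $v$ gives the third claim.
\end{proof}

\subsection{Obtaining Tested Subgraphs}

Set $R=L^5$, $\delta=5R$ and $\beta=13/L^4$, so that $\exp(-\beta R)\le\lambda^{-13}$. For each edge $e$ let $t_e$ be the integer with $\delta^{t_e}<r_e\le\delta^{t_e+1}$. The edge is \emph{active} at level $t$ if $t_e\le t\le t_e+3$ and it was not settled at an earlier level. Let $m_t$ be the number of active edges, so that $\sum_tm_t\le4m$.

\paragraph{Algorithm 1: $\mathsf{TestedSubgraph}(G)$.}
Start with the forest $F$ of isolated vertices. Give each edge $\tau_e=1$ and a test that always fails. For each level $t$ that has an active edge, in increasing order:
\begin{enumerate}
\item Form the multigraph whose edges are the active edges, with lengths $\lceil r_e/\delta^t\rceil$, and whose nodes are the trees of $F$ that they touch.
\item Apply Lemma~\ref{lem:cluster} to it and add the resulting forest edges to $F$. Each marked tree becomes a tree of $F$, which we call marked for this level. Let $N_t$ be their number.
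\item Give each active edge with both ends in one tree of $F$ a test that always passes. Let $C_t$ consist of the active edges joining two different marked trees. Declare the edges of both kinds \emph{settled}, and give them $\tau_e=8\delta^{t+1}/r_e$.
\item If $C_t\ne\emptyset$ and $\lambda^{12}N_t\le m_t$, apply Theorem~\ref{thm:cover} to the marked trees and $C_t$ with $\Delta=\delta^{t+1}$. This gives a set $S_t$ and new tests for the edges of $C_t$.
\end{enumerate}
Finally, extend $F$ to a spanning tree of $G$ and return $H=F\cup\bigcup_tS_t$.

\begin{proof}[Proof of Theorem~\ref{thm:subgraph}]
\emph{(Stretch Bound)}: By induction, the trees of $F$ have diameter at most $\delta^t$ before level $t$ and at most $\delta^{t+1}$ after it. Indeed, a path in a new tree uses at most $2R$ new edges, of total resistance at most $2R\delta^t$. It also passes through at most $2R+1$ old trees. Its resistance is therefore at most $(4R+1)\delta^t\le\delta^{t+1}$.

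Active edges have $r_e\le\delta^{t+1}$, so $\tau_e\ge1$ and the hypotheses of Theorem~\ref{thm:cover} hold in step 4. An edge settled at level $t$ has $q_e\Reff_H(e)\le8\delta^{t+1}=r_e\tau_e$, either by the diameter bound, or by Theorem~\ref{thm:cover}, or because $q_e=0$. An edge that is never settled has $q_e=0$.

\emph{(Expectation Bounds)}: An edge $e$ has length at most $2r_e/\delta^{t_e}$ at level $t_e$, and length $1$ afterwards. By Lemma~\ref{lem:cluster}, for $0\le j\le4$,
\begin{equation}\label{eq:survive}
\Pr[e\text{ is not settled before level }t_e+j]\le2(12\beta)^j\,r_e/\delta^{t_e}.
\end{equation}
Since $\beta\delta=65L$, this gives
\[
\E\tau_e\le1+16\delta\sum_{j=0}^3(12\beta\delta)^j=O(L^8).
\]
Taking $j=4$ in \eqref{eq:survive}, the probability that $e$ is never settled is at most $2\delta(12\beta)^4=O(L^{-11})$.

The only other edges with $q_e<1$ lie in the sets $C_t$. Condition on the levels before $t$. The multigraph in step 1 has at most $2m_t$ nodes, so $\E N_t\le2m_t\lambda^{-13}$. By Markov's inequality, $\lambda^{12}N_t>m_t$ with probability at most $2/\lambda$. With Theorem~\ref{thm:cover} this gives $\E\sum_{e\in C_t}(1-q_e)\le17m_t/\lambda$. The total over all levels is $O(m/\lambda)=O(m/L^{11})$.

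\emph{(Size and Runtime)}: We have $\sum_t|S_t|\le\sum_tm_t/\lambda^3\le m/\lambda$. If $|\log w_e|=O(\lambda^2)$, then $|t_e|=O(\lambda^2)$. Computing the $t_e$ by repeated squaring and binary search, and sorting the edges by them, then takes $O(L)$ time per edge. Maintaining the trees of $F$ by union--find takes $O(mL)$ time in all. Level $t$ takes $O(Rm_t)$ further time, including $O(m_t)$ for step 4. The total is $O(mL^5)$.
\end{proof}

\section{Efficient Path Covers}\label{sec:cover}

We now prove Theorem~\ref{thm:cover}, using Lemma~\ref{lem:cluster} a second time. Let $\Gamma$ be the multigraph on $\{1,\dots,N\}$ with edge set $C$, in which node $z$ stands for the tree $T_z$. Let $K=\lambda^3$. By Chebyshev's estimate the $K$th prime is $O(K\log K)$, so the first $K$ primes are at most $\lambda^6$.

For each of these primes $p$ define a multigraph $\Gamma_p$ on the $pN$ nodes $(x,i)$, where $1\le x\le N$ and $i$ is a residue modulo $p$. Its edge set is again $C$. An edge that joins $x$ and $y$ in $\Gamma$ joins
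\[
(x,\ y\bmod p)\qquad\text{and}\qquad(y,\ x\bmod p)
\]
in $\Gamma_p$. We never build $\Gamma_p$ in full.

\paragraph{Algorithm 2: $\mathsf{PathCover}(\Gamma)$.}
For each of the first $K$ primes $p$:
\begin{enumerate}
\item Sample $\lambda^3pN$ edges of $\Gamma_p$ uniformly, with replacement.
\item Apply Lemma~\ref{lem:cluster} to the sampled edges on all $pN$ nodes, with unit lengths, $\beta=1/\lambda$ and $R=\lambda^2$.
\item Add the forest edges to $S$, and record in a table which tree contains each node.
\end{enumerate}
Say that $p$ \emph{covers} an edge $e\in C$ if the ends of $e$ in $\Gamma_p$ lie in one tree of this forest. The test for $e$ picks one of the $K$ primes uniformly and passes if that prime covers $e$.

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
\emph{(Size and Runtime)}: Each prime takes $O(\lambda^9N)$ time and contributes at most $\lambda^6N$ edges. A test takes two table lookups, and $q_e$ is a multiple of $1/K$.

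\emph{(Coverage Bound)}: Fix $p$ and put $\nu=pN\le2^\lambda$. A marked tree exists with probability at most $\nu\exp(-\lambda)\le1/\lambda$. So the partition into trees cuts at most a $13/\lambda$ fraction of the sample in expectation.

There are at most $\nu^\nu$ partitions of the nodes. Apply Hoeffding's inequality to each. Except with probability $\nu^\nu\exp(-2\lambda\nu)\le1/\lambda$, no partition cuts a fraction of $C$ that exceeds its cut fraction of the sample by more than $1/\lambda$. Hence the expected fraction of $C$ not covered by $p$ is at most $15/\lambda$. Averaging over $p$ gives $\E\sum_e(1-q_e)\le15|C|/\lambda$.

\emph{(Resistance Bound)}: Let $e$ join $x$ and $y$ in $\Gamma$, and let it be covered by $k=q_eK\ge1$ primes. Each such $p$ gives a simple path of at most $2\lambda^2$ edges of $S$ between the ends of $e$ in $\Gamma_p$. The set $\{z\bmod p,\ i\}$ does not change as the node $(z,i)$ moves along an edge of $\Gamma_p$, and this set together with $z$ determines $i$. So the path projects to a simple $x$--$y$ path in $\Gamma$, all of whose nodes are congruent to $x$ or $y$ modulo $p$.

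Let $k_z$ count how many of these $k$ paths visit $z$. If $z\ne x,y$, each prime whose path visits $z$ divides the nonzero integer $(z-x)(z-y)$. Hence $k_z\le\log_2N^2\le\lambda$, and
\[
\sum_zk_z^2\le2k^2+\lambda\sum_{z\ne x,y}k_z\le2k^2+2\lambda^3k\le4Kk .
\]

Expand each path into a path $P$ in $H$ between the ends of $e$, by walking inside the trees $T_z$. Charge to $z$ the edges of $P$ inside $T_z$ and the edge by which $P$ leaves $T_z$. Their total resistance is at most $2\Delta$. So the total resistance $r(P\cap P')$ of the edges shared by two paths is at most $2\Delta$ times the number of trees that both visit. Send $1/k$ units of flow along each path. Thomson's principle gives
\[
\Reff_H(e)\le\frac1{k^2}\sum_{P,P'}r(P\cap P')\le\frac{2\Delta}{k^2}\sum_zk_z^2\le\frac{8\Delta K}{k}=\frac{8\Delta}{q_e}.\qedhere
\]
\end{proof}

\section{Laplacian Solvers with Tested Subgraphs}\label{sec:solver}

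In this section we prove Theorem~\ref{thm:main}. Fix any output of Theorem~\ref{thm:subgraph} and set
\[
h=\lceil L^{9.5}\rceil,\qquad\eta=h^2-1,\qquad X=\eta\lap_H,\qquad B=X+\lap_G .
\]
Then $\lap_G\preceq B\preceq h^2\lap_G$. We solve systems in $B$ by sampling.

\paragraph{Algorithm 3: $\mathsf{Sample}$.}
Independently for each edge $e$ of $G$, let $\pi_e=\min(1,100\tau_e/\eta)$ and run the test for $e$ twice.
\begin{itemize}
\item If either run fails, set $\omega_e=1$.
\item If both pass, set $\omega_e=1/\pi_e$ with probability $\pi_e$, and $\omega_e=0$ otherwise.
\end{itemize}
Return the Laplacian $Z=X+\sum_e\omega_ea_ea_e^\top$.

\begin{lemma}[Sampling]\label{lem:sample}
Drawing $Z$ by $\mathsf{Sample}$ and then applying any $\lambda^{-9}$-solver for $Z$ is a $\frac12$-solver for $B$.
\end{lemma}

\begin{proof}
Call $e$ \emph{random} if $q_e>0$ and $\pi_e<1$. All other edges have $\omega_e=1$. For a random edge put $\theta_e=a_e^\top X^{-1}a_e/\pi_e$. The construction and Theorem~\ref{thm:subgraph} give
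\begin{equation}\label{eq:omega}
\E\omega_e=1,\qquad\operatorname{Var}\omega_e\le q_e^2/\pi_e,\qquad\Pr[\omega_e=0]\le q_e^2,\qquad q_e\theta_e\le\tfrac1{100}.
\end{equation}
Fix $b$, and let $x=B^{-1}b$ and $y=Z^{-1}b-x$. Sums below range over random edges.

\emph{(Error in the $Z$-Norm)}: We have $Zy=(B-Z)x=\sum_e(1-\omega_e)(a_e^\top x)a_e$, a sum of independent vectors of mean zero. Since $Z\succeq X$,
\begin{equation}\label{eq:znorm}
\E\norm y_Z^2\le\E\norm{Zy}_{X^{-1}}^2\le\sum_eq_e^2\theta_e(a_e^\top x)^2\le\tfrac1{100}\norm x_B^2 .
\end{equation}

\emph{(Error in the $B$-Norm)}: For a random edge $e$, let $Z_e$ and $y_e$ be what $Z$ and $y$ become when $\omega_e$ is replaced by $0$. They are independent of $\omega_e$. Every nonzero $\omega_e$ is at least $1$, and $y=y_e$ when $\omega_e=0$. Therefore
\begin{equation}\label{eq:gap}
\E\norm y_B^2-\E\norm y_Z^2=\sum_e\E\big[(1-\omega_e)(a_e^\top y)^2\big]\le\sum_eq_e^2\,\E(a_e^\top y_e)^2 .
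\end{equation}
From $Z_e(x+y_e)=b=Z(x+y)$ we get $y_e=y+\omega_eZ_e^{-1}a_ea_e^\top(x+y)$. Since $Z_e\succeq X$, we have $0\le\omega_ea_e^\top Z_e^{-1}a_e\le\theta_e$, and so
\[
|a_e^\top y_e|\le(1+\theta_e)|a_e^\top y|+\theta_e|a_e^\top x| .
\]
Multiplying by $q_e$, squaring, and using \eqref{eq:omega} gives
\[
q_e^2(a_e^\top y_e)^2\le3(a_e^\top y)^2+\tfrac1{100}(a_e^\top x)^2 .
\]
Now multiply by $\omega_e$ and take expectations. As $\omega_e$ has mean $1$ and is independent of $y_e$,
\[
q_e^2\,\E(a_e^\top y_e)^2\le3\,\E\big[\omega_e(a_e^\top y)^2\big]+\tfrac1{100}(a_e^\top x)^2 .
\]
The right side sums to at most $3\E\norm y_Z^2+\frac1{100}\norm x_B^2$. By \eqref{eq:gap} and \eqref{eq:znorm},
\[
\E\norm y_B^2\le4\,\E\norm y_Z^2+\tfrac1{100}\norm x_B^2\le\tfrac1{20}\norm x_B^2 .
\]

\emph{(Inexact Solves)}: Let $\mu$ be the least number with $B\preceq\mu Z$. For $M>0$ consider $W=Z+MX$, whose mean is $B+MX$. A random edge has $q_e\ge\lambda^{-3}$, so $\theta_e\le\lambda^3$ and
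\[
\omega_ea_ea_e^\top\preceq\theta_eX\preceq(\lambda^3/M)\,\E W .
\]
The deterministic part of $W$ can be cut into equal pieces that obey the same bound. If $W\succeq\frac12\E W$, then $B\preceq2W\preceq2(M+1)Z$. So the matrix Chernoff bound gives
\[
\Pr[\mu>2(M+1)]\le n\exp\big(-M/(8\lambda^3)\big)\qquad\text{for all }M>0 .
\]
Since $\log n\le\lambda$, integrating this tail gives $\E\mu^2=O(\lambda^8)$.

Let $\tilde x$ be the output of the solver for $Z$. Since $\norm{Z^{-1}b}_Z^2=b^\top Z^{-1}b\le\mu\norm x_B^2$,
\[
\E\norm{\tilde x-Z^{-1}b}_B^2\le\lambda^{-9}\,\E[\mu^2]\,\norm x_B^2\le\tfrac1{20}\norm x_B^2
\]
for large $L_0$. Hence $\E\norm{\tilde x-x}_B^2\le2(\frac1{20}+\frac1{20})\norm x_B^2\le\frac12\norm x_B^2$.
\end{proof}

We also need two standard facts, which are proved in the appendices.

\begin{lemma}[Elimination]\label{lem:elim}
Let $Z$ be the Laplacian of a connected graph with $n$ vertices and $n-1+j$ edges. In $O(n+j)$ time, by deleting edges and merging edges in series, one can reduce it to a connected graph $G'$ with at most $3j$ edges. One call to an $\epsilon$-solver for $G'$ and $O(n)$ further time give an $\epsilon$-solver for $Z$.
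\end{lemma}

\begin{lemma}[Acceleration]\label{lem:accel}
Let $A\preceq B\preceq h^2A$ be positive definite, with $h\ge2$. There is a $\frac14$-solver for $A$ that makes a fixed number $J=O(h\log^2h)$ of calls to a $\frac12$-solver for $B$. Its other work is $O(J)$ vector operations and products with $A$ or $B$.
\end{lemma}

For our value of $h$ we have $J=O(L^{9.5}\log^2L)$.

\paragraph{Algorithm 4: $\mathsf{Solve}(G,b)$.}
\begin{enumerate}
\item Run $\mathsf{TestedSubgraph}(G)$.
\item Draw $Z_1,\dots,Z_J$ independently by $\mathsf{Sample}$. Reduce each $Z_i$ by Lemma~\ref{lem:elim} to a graph $G_i$ with $m_i$ edges.
\item If $9L\sum_im_i>m/2$, return $0$.
\item Run Lemma~\ref{lem:accel} with $A=\lap_G$ and return its output. Answer its $i$th call by solving in $Z_i$ through Lemma~\ref{lem:elim}, using $9L$ refinement steps of $\mathsf{Solve}(G_i,\cdot)$ as the solver for $G_i$. If $m_i=0$, elimination solves in $Z_i$ exactly and no recursive call is made.
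\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By refinement, it suffices to show that $\mathsf{Solve}$ is a $\frac12$-solver that runs in $O(mL^{10})$ time.

\emph{(Error Bound)}: Given the output of step 1, $\Pr[\omega_e\ne0]\le2(1-q_e)+100\tau_e/\eta$. The graph of $Z_i$ consists of $H$ and the edges with $\omega_e\ne0$. Since $\eta=\Theta(L^{19})$, Theorem~\ref{thm:subgraph} and Lemma~\ref{lem:elim} give
\[
\E m_i\le\frac{3m}\lambda+3\,\E\sum_e\Big(2(1-q_e)+\frac{100\tau_e}\eta\Big)=O(m/L^{11}).
\]
By Markov's inequality, step 3 returns $0$ with probability $O(J/L^{10})=O(\log^2L/\sqrt L)$. This is at most $\frac14$ for large $L_0$.

We now use induction on $m$. Consider a variant that skips step 3 of the top call and solves exactly in any $G_i$ with $m_i>m/2$. By induction and refinement, it solves in each $G_i$, and hence in each $Z_i$, with accuracy $2^{-9L}=\lambda^{-9}$. Given the output of step 1, $Z_i$ is independent of everything that the variant does in step 4 before its $i$th call. Lemmas~\ref{lem:sample} and~\ref{lem:accel} therefore show that the variant is a $\frac14$-solver for $G$.

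The actual algorithm agrees with the variant unless it returns $0$ in step 3. In that case its relative squared error is $1$. So its expected relative squared error is at most $\frac14+\frac14$.

\emph{(Runtime)}: By step 3, the recursion has depth at most $\lambda$. Sampling multiplies each surviving weight by a factor in $[1,2\eta]$, because $\tau_e\ge1$. Merging edges in series does not raise the largest weight, and it lowers the smallest by a factor of at most $m$. The input weights are polynomially bounded, so $|\log w_e|=O(\lambda^2)$ throughout the recursion.

Thus a call on $m$ edges takes $O(mL^5+mJ)=O(mL^{10})$ time outside its recursive calls. By step 3, those calls have at most $m/2$ edges in total. Summing the geometric series gives $O(mL^{10})$, and $L=O(\log\log n)$.
\end{proof}

\appendix

\section{Eliminating Low-Degree Vertices}

This is the partial Cholesky factorization used in \cite{ST04} and later recursive solvers.

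\begin{proof}[Proof of Lemma~\ref{lem:elim}]
Repeat the following while possible. Delete a vertex of degree one, or replace a vertex of degree two and its edges by one edge whose resistance is the sum of theirs. Discard any loop that results. The number of edges minus the number of vertices never increases. At the end, either one vertex and no edges remain, or there are $n'$ vertices of degree at least three and $m'$ edges. In the second case $m'\le n'+j\le\frac23m'+j$, so $m'\le3j$.

Each step is Gaussian elimination of one variable. Let $I$ be the set of eliminated vertices and $U$ the rest. Then $\lap_{G'}=Z_{UU}-Z_{UI}Z_{II}^{-1}Z_{IU}$. Given $b$, obtain $x_U$ by applying the solver for $G'$ to $b_U-Z_{UI}Z_{II}^{-1}b_I$, and put $x_I=Z_{II}^{-1}(b_I-Z_{IU}x_U)$. Both substitutions take $O(n)$ time along the elimination order. If $x^*$ is the exact solution, block multiplication gives $\norm{x-x^*}_Z=\norm{x_U-x_U^*}_{\lap_{G'}}$ and $\norm{x_U^*}_{\lap_{G'}}\le\norm{x^*}_Z$. So the accuracy is preserved.
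\end{proof}

\section{Acceleration with Random Errors}

We use the classical second-order Richardson (heavy ball) iteration, and bound the effect of errors in the manner of \cite{GO88}.

\begin{proof}[Proof of Lemma~\ref{lem:accel}]
Let $s=1+1/h$, and choose a positive integer $T=O(h\log h)$ with $s^T\ge12T$. By refinement, $O(\log T)$ calls to the given solver form a $(6T^2)^{-2}$-solver $\mathsf S$ for $B$. Start from $x_{-1}=x_0=0$, iterate
\[
x_{t+1}=(1+s^{-2})\big(x_t+\mathsf S(b-Ax_t)\big)-s^{-2}x_{t-1},
\]
and return $x_T$. This makes $J=O(T\log T)=O(h\log^2h)$ calls.

Let $x^*=A^{-1}b$, and measure errors in units of $\norm{x^*}_A$. Put $d_t=s^t(x_t-x^*)$ and $D_t=(\E\norm{d_t}_A^2)^{1/2}$. Then
\[
d_{t+1}=2Yd_t-d_{t-1}+\xi_t,\qquad Y=\tfrac12(s+s^{-1})(I-B^{-1}A),
\]
where $\xi_t$ is $(s+s^{-1})s^t$ times the error of $\mathsf S$ in step $t$. Since $A\preceq B$, we have $\norm{b-Ax_t}_{B^{-1}}\le\norm{x_t-x^*}_A$. With $s+s^{-1}\le3$, this gives
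\[
(\E\norm{\xi_t}_A^2)^{1/2}\le(\E\norm{\xi_t}_B^2)^{1/2}\le D_t/(2T^2).
\]
The operator $Y$ is self-adjoint in the $A$-inner product. Its spectrum lies in $[0,1]$, because that of $I-B^{-1}A$ lies in $[0,1-h^{-2}]$ and $\frac12(s+s^{-1})\le1+h^{-2}$.

Let $U_{-1}=0$, $U_0=1$ and $U_{t+1}(z)=2zU_t(z)-U_{t-1}(z)$. These Chebyshev polynomials satisfy $U_t(\cos\phi)=\sin((t+1)\phi)/\sin\phi$, so $U_t(Y)$ has operator norm at most $t+1$ in the $A$-norm. Solving the recurrence gives
\[
d_t=U_t(Y)d_0-U_{t-1}(Y)d_{-1}+\sum_{j=0}^{t-1}U_{t-1-j}(Y)\xi_j .
\]
We have $D_{-1}\le D_0=1$. By Minkowski's inequality, $D_t\le3T+\frac12\max_{0\le j<t}D_j$ for $1\le t\le T$, and so $D_t\le6T$ by induction. Therefore $\E\norm{x_T-x^*}_A^2\le(6T/s^T)^2\le\frac14$.
\end{proof}

\end{document}
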